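\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ade}{$A$--$D$--$E$ }
\newcommand{\T}{{\bf T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf COMPLETENESS OF THE \ade FUSION HIERARCHY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The fusion hierarchy is shown to determine exactly the spectra of the periodic fused \ade lattice models, at every fusion level and every finite width. At criticality, a solution with braid limits $2\cos(s\pi/h)$ and $2\cos(\bar s\pi/h)$ occurs with multiplicity equal to the entry $Z_{s\bar s}$ of the Cappelli--Itzykson--Zuber matrix. The spectrum is therefore simple, except in one doubly degenerate sector of the $D_{2k}$ models. For the elliptic $A$ and $D$ models, at every real nome, the eigenstates are put in one-to-one correspondence with theta function solutions. No string hypothesis or genericity assumption is made. The results are illustrated on the 3-state Potts model and its $2\times2$ fusion.
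\end{abstract}

\section{Introduction}

The row transfer matrices of the fused \ade models \cite{ABF,Pas,DJKMO} obey a closed hierarchy of functional equations. This was found for the $A$ models by Bazhanov and Reshetikhin \cite{BR} and proved for the critical $D$, $E$ and elliptic $D$ models by Zhou and Pearce \cite{ZP}. It underlies the calculation of conformal spectra \cite{KP}. The equations, however, are only necessary conditions on an eigenvalue. They depend on the diagram through its Coxeter number alone, and they do not say which solutions occur in a given model or how often.

Several neighbouring results are known. Bethe eigenvectors of the $A$ models were constructed in \cite{FV}. The discrete inversion identities of \cite{FK} were found there to have more solutions than there are states, and the usual selection of physical solutions rests on the string conjecture of \cite{BR}. Ikhlef and Morin-Duchesne \cite{IMD} have decomposed the critical unfused state spaces into irreducible Temperley--Lieb modules, which leaves the spectrum inside each module undetermined. Completeness and simplicity of the spectrum are theorems for rational spin chains \cite{MTV,Tar,CLV}. For the XYZ chain a proof at generic coupling is outlined in \cite{Zhong}, where roots of unity are left open. Every \ade model lies at a root of unity.

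Here we prove the converse of the fusion hierarchy theorem of \cite{ZP}, with exact multiplicities, for the critical \ade models and the elliptic $A$ and $D$ models. To our knowledge this is new even for the unfused critical $A$ series. Section~2 fixes the face weights and introduces column inhomogeneities. In Section~3 we show that, as these vary, the solutions of the hierarchy form a manifold. The completeness theorems are stated and proved in Section~4, and Section~5 treats $D_4$. A trace formula is derived in the Appendix.

\section{Face Weights and Fusion}

\subsection{Face weights}

Let $G$ be the adjacency matrix of a classical \ade diagram with Coxeter number $h\ge4$, and let $A$ be that of $A_{h-1}$. The fused adjacency matrices are $G^{(n)}=U_n(G)$ and $A^{(n)}=U_n(A)$, where $U_n(2\cos x)=\sin(n+1)x/\sin x$. We put $\lambda=\pi/h$ and
\begin{equation}
[u]=\frac{\theta(u)}{\theta(\lambda)},\qquad
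\theta(u)=\sin u\prod_{n\ge1}(1-p^ne^{2iu})(1-p^ne^{-2iu}),\qquad |p|<1 .
\end{equation}
If $p=e^{2i\tau}$, then $\theta(u+\tau)=-e^{-2iu-i\tau}\theta(u)$. The critical point is $p=0$.

The spins of a face are listed anticlockwise from the bottom left. The critical weights of allowed faces are
\begin{equation}
W(a,b,c,d|u)=[\lambda-u]\,\delta_{ac}+[u]\sqrt{S_aS_c/S_bS_d}\;\delta_{bd},
\end{equation}
where $S$ is the Perron--Frobenius vector of $G$. The elliptic $A$ weights, with $S_a=[a\lambda]$, are
\begin{equation}
\begin{gathered}
W(a,a\pm1,a,a\mp1|u)=[\lambda-u],\qquad
W(a\pm1,a,a\pm1,a|u)=[a\lambda\pm u]/S_a,\\
W(a\pm1,a,a\mp1,a|u)=[u]\sqrt{S_{a-1}S_{a+1}}/S_a .
\end{gathered}
\end{equation}
For the elliptic $D_L$ model \cite{Pas,FG}, put $k=L-1=h/2$, label the two fork spins by signs $\alpha,\beta$, and set $S_\alpha=[k\lambda]/2$. Then
\begin{equation}\label{Dweights}
\begin{aligned}
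W(\alpha,k-1,\beta,k-1|u)&=\tfrac12\bigl([(k-1)\lambda+u]/S_{k-1}+\alpha\beta[\lambda-u]\bigr),\\
W(k-1,\alpha,k-1,\beta|u)&=\bigl([k\lambda-u]+\alpha\beta S_{k-1}[u]\bigr)/[k\lambda].
\end{aligned}
\end{equation}
Any other face has its $A$ weight, with a fork spin read as $k$ and a factor $2^{-1/2}$ if that spin is $a$ or $c$.

All these weights are symmetric under $a\leftrightarrow c$ and under $b\leftrightarrow d$. They have the crossing symmetry $W(a,b,c,d|\lambda-u)=\sqrt{S_aS_c/S_bS_d}\,W(d,c,b,a|u)$. Let $X_j(u)$ act on paths by changing $a_{j+1}$ to $a'$ with weight $W(a_{j+1},a_{j+2},a',a_j|u)$. Then
\begin{equation}\label{YB}
\begin{gathered}
X_j(0)=I,\qquad X_j(u)X_j(-u)=[\lambda+u][\lambda-u]\,I,\\
X_j(u)X_{j+1}(u+v)X_j(v)=X_{j+1}(v)X_j(u+v)X_{j+1}(u).
\end{gathered}
\end{equation}
We write $e_j=X_j(\lambda)=c_j^{t}c_j$. Here $c_j$ deletes steps $j$ and $j+1$ with weight $\delta_{a_j,a_{j+2}}(S_{a_{j+1}}/S_{a_j})^{1/2}$. Crossing and inversion give
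\begin{equation}\label{local}
c_1X_2(x+\lambda)X_1(x)=[\lambda+x][\lambda-x]\,c_2,\qquad X_2(\lambda)X_1(0)=e_2 .
\end{equation}

On closed paths of even length $M$ define the commuting transfer matrices
\begin{equation}
\langle b|\T(u|\xi)|a\rangle=\gamma\prod_{j=1}^MW(a_j,a_{j+1},b_{j+1},b_j|u-\xi_j),
\qquad f(u)=\gamma\prod_{j=1}^M[u-\xi_j],
\end{equation}
where $\gamma\ne0$ is a normalization. For $M=0$ we take $\T=\gamma G$. The local relations imply
\begin{align}
X_j(\xi_j-\xi_{j+1})\,\T(u|\xi)&=\T(u|\ldots,\xi_{j+1},\xi_j,\ldots)\,X_j(\xi_j-\xi_{j+1}),\label{swap}\\
\T(u|\xi)^\dagger&=\T(\lambda-\bar u|-\bar\xi)\qquad(p,\gamma\ \mbox{real}),\label{adjoint}\\
\T(\xi_1|\xi)&=\gamma\,\Omega\,X_{M-1}(\xi_1-\xi_M)\cdots X_1(\xi_1-\xi_2),\label{scatter}
\end{align}
where $\Omega$ is a translation. If $\xi_{j+1}=\xi_j-\lambda$, then (\ref{local}) gives
\begin{equation}\label{cap}
c_j\T(u)=[\lambda+u-\xi_j][\lambda-u+\xi_j]\,\widetilde\T(u)\,c_j,\qquad
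\T(\xi_j)=0\ \mbox{on}\ \ker e_j ,
\end{equation}
where $\widetilde\T$ has these two columns removed. In particular $\ker e_j$ is then invariant.

\subsection{Fusion operators}

Let $\F_n$ be the common kernel of $e_1,\ldots,e_{n-1}$ on paths of $n$ steps. On paths of $k+1$ steps let $\K$ and $\K'$ be the common kernels of $e_1,\ldots,e_{k-1}$ and of $e_2,\ldots,e_k$. Define
\begin{equation}
\begin{gathered}
V_k(v)=X_1(v)X_2(v-\lambda)\cdots X_k(v-(k-1)\lambda),\\
Y_1=I,\qquad Y_{k+1}=V_k(-\lambda)Y_k .
\end{gathered}
\end{equation}

\begin{lemma}[Fusion Operators]\label{Lfus}
(i) For $2\le k\le h-2$, $V_k(0)$ maps $\K$ injectively into $\K'$.

(ii) For $n\le h-1$, the image of $Y_n$ is $\F_n$, and its dimension is independent of $p$. For real $p$, $Y_n$ is symmetric and positive semidefinite.
\end{lemma}

{\sl Proof:} Let $V=V_k$ and $V'(v)=X_k((k-1)\lambda-v)\cdots X_1(-v)$. By (\ref{YB}), $V\K\subset\K'$, $V'\K'\subset\K$ and
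\[
VV'=V'V=\prod_{j=0}^{k-1}[(j+1)\lambda-v]\,[v+(1-j)\lambda].
\]
This scalar has a simple zero at $v=0$ when $k\ge2$, and $V'(0)$ vanishes on $\K'$. Differentiating $V'V$ at $v=0$ gives a left inverse of $V(0)$ on $\K$. This proves (i).

Since $e_1X_1(-\lambda)=0$, we have $V(-\lambda)\K\subset\F_{k+1}$. The scalar also has a simple zero at $v=-\lambda$, where $V'$ vanishes on $\F_{k+1}$. Differentiating $VV'$ there gives the reverse inclusion, so $Y_n$ has image $\F_n$ by induction. The dimension of an image is lower semicontinuous and that of a kernel is upper semicontinuous. Hence this dimension is constant. The Yang--Baxter equation reverses the order of the factors of $Y_n$, so $Y_n$ is symmetric. At $p=0$ each factor $X_j(-l\lambda)$ acts on $\F_n$ as $[(l+1)\lambda]>0$. Positivity persists for real $p$ because the rank is constant. \hfill$\Box$

At criticality $Y_n$ is a multiple of the Jones--Wenzl projector, and the part of $\F_n$ with endpoints $a,b$ has dimension $G^{(n)}_{ab}$ \cite{ZP}. The proof above applies with fixed endpoints, so this holds for all $p$. In particular $\F_{h-1}=0$.

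\subsection{The hierarchy}

Write $f_k=f(u+k\lambda)$ and $\T^n_k=\T^n(u+k\lambda)$. The hierarchy of \cite{BR,ZP} states that there are entire matrix functions $\T^n$, with $\T^1=\T$, such that
\begin{equation}\label{hier}
\begin{gathered}
\T^n_0\T^1_n=f_n\T^{n-1}_0+f_{n-1}\T^{n+1}_0\qquad(1\le n\le h-2),\\
\T^0_0=f_{-1}I,\qquad\T^{h-1}=0 .
\end{gathered}
\end{equation}
We recall why the inhomogeneities do no harm. Stack $n$ rows with parameters $u,\ldots,u+(n-1)\lambda$. By the reflected form of (\ref{local}), each column preserves the space $\F_n$ of vertical paths, and it vanishes there if $u+k\lambda=\xi_j$ with $0\le k\le n-2$. So the trace over $\F_n$ has the form $f_0\cdots f_{n-2}\T^n_0$. On paths of $n+1$ steps, $c_n$ maps the common kernel of $e_1,\ldots,e_{n-1}$ to $\F_{n-1}$ with kernel $\F_{n+1}$. It is onto by a dimension count. On this quotient (\ref{local}) replaces the top two rows by the factor $f_nf_{n-2}$. Adding the traces over kernel and quotient gives (\ref{hier}).

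For $1\le m\le h-2$ and $M=mN$ even, take $\gamma=1$ and let $\xi$ consist of $N$ consecutive copies of the string
\begin{equation}\label{string}
((m-1)\lambda,\ldots,\lambda,0).
\end{equation}
Let $\F$ be the common kernel of those $e_j$ for which columns $j$ and $j+1$ lie in the same string. It is invariant by (\ref{cap}). The restrictions $\T^{m,n}=\T^n|_\F$ are, up to a choice of basis, the fused row transfer matrices of width $N$ in \cite{ZP}. There are no periodic states when $mN$ is odd.

For $p\neq0$, the shift $u\to u+\tau$ multiplies $W(a,b,c,d|u)/[u-\lambda/2]$ by $e^{i\lambda(b^2+d^2-a^2-c^2)/2}$ and reverses the sign of the $\alpha\beta$ terms in (\ref{Dweights}). The phases cancel around a row. Each product $\alpha\beta$ contains one spin from the upper row. Hence $\T(u)/f(u-\lambda/2)$ is multiplied by $R$, where $R=I$ for the $A$ models and $R$ reverses all fork spins for the $D$ models. The operator $R$ commutes with $\T$, $X_j$ and $c_j$.

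\section{Solutions of the Hierarchy}

\subsection{Admissibility}

A {\em solution} is a family of entire scalar functions $T^n(u)$ obeying (\ref{hier}) and the following conditions. At criticality, each $T^n$ is a combination of the $e^{iku}$ with $k$ even and $|k|\le M$. For $p\ne0$, a solution has a {\em sign} $\epsilon=\pm1$ with $\epsilon^h=1$, and the ratio
\begin{equation}\label{ratio}
T^n(u)/f(u+(n-2)\lambda/2)
\end{equation}
has period $\pi$ and multiplier $\epsilon^n$ under $u\to u+\tau$. Every eigenvalue is a solution, with $\epsilon$ the eigenvalue of $R$.

The elliptic condition reads $t_{k+2M}=Cp^{(k+M)/2}t_k$ on Fourier coefficients, with $C\ne0$ independent of $p$. So the $t_k$ with $-M<k\le M$ are coordinates that remain holomorphic at $p=0$. There they describe the trigonometric polynomials for which the limits of (\ref{ratio}) at $\pm i\infty$ differ by the factor $\epsilon^n$.

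At criticality, if (\ref{ratio}) tends to $b$ for $n=1$, then by (\ref{hier}) it tends to $U_n(b)$ for every $n$. Thus $U_{h-1}(b)=0$, and each solution lies in a {\em sector} $(s,\bar s)$, with $1\le s,\bar s\le h-1$, defined by the braid limits
\begin{equation}\label{braid}
(-1)^{M/2}\frac{T^1(u)}{f(u-\lambda/2)}\to
\begin{cases}2\cos s\lambda,&u\to+i\infty,\\ 2\cos\bar s\lambda,&u\to-i\infty.\end{cases}
\end{equation}

We call $f$ {\em admissible} if for each $u$ there is an integer $a$ with $f_af_{a+1}\ne0$. This excludes a proper analytic set of inhomogeneities. It allows (\ref{string}) because $m\le h-2$. At criticality let $\B$ be the set of admissible $f$. In the elliptic case let $\B$ be the set of admissible pairs $(p,f)$ with $0<|p|<e^{-4|{\rm Im}\,\xi_j|}$ for all $j$. Then $\B$ is a connected complex manifold of dimension $M+1$ or $M+2$ respectively. Its local coordinates are $\gamma$, the nome if present, and the elementary symmetric functions of each cluster of coinciding $\xi_j$. Let $\X$ be the analytic set of all solutions over $\B$, with $\epsilon$ fixed in the elliptic case.

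\subsection{Curves in the Grassmannian}

Let $\Gr$ be the Grassmannian of planes in $\C^h$. To a solution we attach $P(u)\in\wedge^2\C^h$ with components
\begin{equation}
P_{ab}(u)=T^{b-a-1}(u+(a+1)\lambda),\qquad0\le a<b\le h-1 ,
\end{equation}
so that $P_{01}=f$. The next lemma is the correspondence between frieze patterns and Grassmannians \cite{MOST}, with a spectral parameter.

\begin{lemma}[Pl\"ucker Form]\label{Lpl}
For admissible $f$, the vector $P(u)$ is nowhere zero and satisfies the Pl\"ucker relations. For some constant $\mu=\pm1$,
\begin{equation}\label{equiv}
P(u+\lambda)=(\wedge^2\Sigma)P(u),\qquad\Sigma(x_0,\ldots,x_{h-1})=(x_1,\ldots,x_{h-1},\mu x_0),
\end{equation}
and $T^{h-2}(u)=-\mu f(u-2\lambda)$. Conversely, the Pl\"ucker relations and (\ref{equiv}) imply (\ref{hier}).
\end{lemma}

{\sl Proof:} For generic $u$ define $v_a\in\C^2$ by $v_0=(1,0)$, $v_1=(0,f_0)$ and
\[
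f_{a-1}v_{a+1}=T^1_av_a-f_av_{a-1}.
\]
Then $\det(v_a,v_{a+1})=f_a$, and (\ref{hier}) gives $\det(v_a,v_b)=T^{b-a-1}_{a+1}$ for $a<b\le a+h$. This proves the Pl\"ucker relations. Closure gives $v_{a+h}=\mu(u+a\lambda)v_a$, where $\mu(u)=-T^{h-2}(u+2\lambda)/f(u)$. Since $f_{a+h}=f_a$, we have $\mu(u)\mu(u+\lambda)=1$. So $\mu$ has period $2\lambda$, and by admissibility it has no poles. It is elliptic or has finite limits at $\pm i\infty$. It is therefore constant, and (\ref{equiv}) follows. Up to sign every $f_a$ is a component of $P$, so $P\ne0$.

Conversely, extend the indices by $v_{a+h}=\mu v_a$. Then (\ref{hier}) is the Pl\"ucker relation for the indices $-1,n-1,n,n+1$. \hfill$\Box$

\begin{lemma}[Solution Manifold]\label{Lman}
The set $\X$ is a complex manifold of the same dimension as $\B$. The projection $\X\to\B$ is proper with finite fibres, and it maps each component onto $\B$. At criticality the tangent space of $\X$ is the whole kernel of the linearized Pl\"ucker relations and (\ref{equiv}).
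\end{lemma}

{\sl Proof:} By (\ref{hier}), $f_0\cdots f_{h-3}T^{h-1}_0$ is a polynomial in the $T^1_k$ with leading term $T^1_0\cdots T^1_{h-2}$. Suppose $T^1$ were unbounded along a sequence with convergent $(p,f)$. A limit of $T^1/\|T^1\|$ would be a nonzero entire function $t$ with $\prod_kt(u+k\lambda)=0$, which is impossible. So $T^1$ is bounded, and by (\ref{hier}) so is every $T^n$. This proves properness, and the argument also applies when $p\to0$. The fibres are compact analytic subsets of a vector space, hence finite. Once the first assertion is proved, the projection is open as well as closed, so each component maps onto $\B$.

Let $\phi(u)\in\Gr$ be the plane defined by $P(u)$. We use that the tangent bundle of $\Gr$ is globally generated, has rank $2(h-2)$, and has first Chern class $h$ times the Pl\"ucker class.

{\em Critical case.} In the variable $z=e^{2iu}$, $\phi$ is a map $\mathbb P^1\to\Gr$ of degree $M$. The bundle $\N=\phi^*T\Gr$ has degree $hM$ and $H^1(\N)=0$. So the scheme of such maps is smooth, with tangent space $H^0(\N)$ \cite[II.1]{Kol}. The vectors $P$ form a $\C^*$ bundle over it. Equation (\ref{equiv}) defines the fixed scheme of an automorphism of finite order. This is smooth, and its tangent space is the invariant subspace.

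The invariant sections of $\N$ are the sections of a bundle $\N'$ on the sphere with coordinate $w=z^h$, and $H^1(\N')=0$. At $z=0$ or $\infty$ the plane $\phi$ is spanned by two eigenvectors of $\Sigma$, say those numbered $i$ and $j$. The weights of $\Sigma$ on the tangent space are $k-i$ and $k-j$ modulo $h$, for $k\ne i,j$. Their least positive residues add up to $h(h-2)$, as do those of their negatives. These residues are the orders of vanishing of a frame of $\N'$ in an eigenframe of $\N$. Hence
\[
h\deg\N'=hM-2h(h-2),\qquad h^0(\N')=\deg\N'+2(h-2)=M .
\]
Including the scale of $P$ gives $\dim\X=M+1$.

{\em Elliptic case.} Put $\kappa=\epsilon e^{-iM\lambda}$ and $K={\rm diag}(\kappa^a)$. By (\ref{ratio}), $\phi(u+\tau)=K\phi(u)$. Since $\kappa^h=1$, we have $\Sigma K=\kappa K\Sigma$. Thus $\Sigma$ and $K$ define a flat bundle with fibre $\Gr$ over the torus $\C/(\lambda\mathbb Z+\tau\mathbb Z)$, and $\phi$ is a section. Its normal bundle $\N$ has degree $hM$ on the $h$-fold cover $\C/(\pi\mathbb Z+\tau\mathbb Z)$, so $\deg\N=M$.

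The space $H^1(\N)$ is dual to $H^0(\N^*)$. An element of the latter is an entire matrix $\Phi(u)$ with
\[
{\rm im}\,\Phi\subset\phi\subset\ker\Phi,\qquad
\Phi(u+\lambda)=\Sigma\Phi(u)\Sigma^{-1},\qquad\Phi(u+\tau)=K\Phi(u)K^{-1}.
\]
Since $\Sigma$ and $K$ are unitary, $\Phi$ is bounded and therefore constant. It commutes with $\Sigma$, which has distinct eigenvalues, and $\Phi^2=0$. Hence $\Phi=0$. So $H^1(\N)=0$ and $h^0(\N)=M$. By Kodaira's theorem \cite{Kod}, when $H^1(\N)=0$ the nearby curves in nearby members of a family of manifolds have a smooth universal parameter space, of dimension $h^0(\N)$ plus the number of parameters. With $\tau$ varying, the sections $\phi'$ near $\phi$ thus form a manifold of dimension $M+1$.

Each $\phi'$ meets the hyperplane $P_{01}=0$ at $M$ points $\xi'_j$ near the $\xi_j$. It has a unique entire nowhere vanishing lift $P'$ with $P'_{01}=\gamma'\prod_j[u-\xi'_j]$. This lift has the required quasiperiodicity and is holomorphic in $(\phi',\gamma')$. It satisfies (\ref{equiv}) up to an entire factor $\rho=P'_{01}(u+\lambda)/P'_{12}(u)$. This factor is elliptic, hence constant. Since $\rho^h=1$, continuity gives $\rho=1$. So $(\phi',\gamma')$ parametrizes $\X$ biholomorphically near the given point, and $\dim\X=M+2$. \hfill$\Box$

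\subsection{Critical sectors}

We next use two solutions of Baxter's equation, as in \cite{PS,BS}.

\begin{lemma}[Sectors]\label{Lsec}
At criticality each sector of $\X$ is connected. It is empty unless $s-\bar s$ is even and $|s-\bar s|\le M$. If $M=|s-\bar s|$, it contains exactly one solution for generic $f$.
\end{lemma}

{\sl Proof:} Given a solution, consider the trigonometric polynomials $Q$ with
\begin{equation}\label{TQ}
T^1(u)Q(u)=f(u)Q(u-\lambda)+f(u-\lambda)Q(u+\lambda),\qquad Q(u+\pi)=\mu Q(u).
\end{equation}
They form a free module of rank at most two over $\C[w^{\pm1}]$, where $w=e^{2ihu}$. If $(-1)^k=\mu$, then $Q(u)=\sum_bP_{0b}(u)e^{ik(u+b\lambda)}$ belongs to it, because
\[
Q(u+a\lambda)=\det\Bigl(v_a,\ \sum_{b=0}^{h-1}e^{ik(u+b\lambda)}v_b\Bigr).
\]
These sums span $\C^2$ as $k$ varies, so the rank is two.

For a basis $Q_1,Q_2$, the minors of the $2\times h$ matrix $(Q_i(u+a\lambda))$ are $q(w)P_{ab}(u)$ with $q$ rational. Since $P\ne0$, $q$ has no pole in $\C^*$. At a zero $w_0\in\C^*$, a nontrivial constant combination of $Q_1$ and $Q_2$ would be divisible by $w-w_0$, which is impossible for a basis. So $q$ is a monomial, and we may take $q=1$:
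\begin{equation}\label{wr}
T^n(u)=Q_1(u-\lambda)Q_2(u+n\lambda)-Q_2(u-\lambda)Q_1(u+n\lambda).
\end{equation}

Choose the basis so that the two ranges of exponents have least total length. The highest exponents of $Q_1$ and $Q_2$ are then incongruent modulo $2h$. Otherwise a monomial multiple of the shorter could be subtracted from the longer. The same holds for the lowest exponents. So the extreme terms do not cancel in (\ref{wr}) with $n=0$, and the ranges are
\begin{equation}\label{range}
Q_1:\ \bigl(-\tfrac M2-r,\ \tfrac M2-\bar r\bigr),\qquad
Q_2:\ \bigl(-\tfrac M2+r,\ \tfrac M2+\bar r\bigr),
\end{equation}
endpoints included, with integers $r\equiv\bar r$ (mod 2) not divisible by $h$. Replacing the pair by $(w^{-1}Q_1,wQ_2)$ or $(Q_2,-Q_1)$ as often as needed, we arrange that $0<r<h$. The limits of $T^1(u)/f(u-\lambda/2)$ are $2\cos r\lambda$ and $2\cos\bar r\lambda$. Conversely, every pair with ranges (\ref{range}) defines a solution by (\ref{wr}).

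There are finitely many types $(r,\bar r)$. Each has $M+2$ coefficients, and the rescaling $(cQ_1,c^{-1}Q_2)$ leaves (\ref{wr}) unchanged. If $\bar r<0$, so does $Q_1\to Q_1+cQ_2$, which preserves the type. If $\bar r>h$, the same is true of $Q_2\to Q_2+cwQ_1$. These types therefore fill a subset of dimension at most $M$, which is nowhere dense by Lemma~\ref{Lman}.

Only one type remains in each sector: $(r,\bar r)=(s,\bar s)$ for even $M/2$, and $(h-s,h-\bar s)$ for odd $M/2$. Its pairs with admissible $f$ form the complement of an algebraic subset in a vector space. The sector thus has a dense connected subset, and the conditions on $s-\bar s$ follow from (\ref{range}). If $M=|r-\bar r|$, one $Q_i$ is a monomial. The linear map from the other to $f$ is diagonal, with entries proportional to $\sin j\lambda$ for $j$ between $r$ and $\bar r$. It is therefore invertible. \hfill$\Box$

\section{Completeness of the Fusion Hierarchy}

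Let $1\le m\le h-2$ and $N\ge1$, with $M=mN$ even. A {\em fused solution} is a solution with
\begin{equation}\label{fused}
f(u)=\prod_{k=0}^{m-1}[u-k\lambda]^N,\qquad T^n(u)=O\bigl((u-\lambda)^N\bigr)\quad\mbox{for }1\le n<m .
\end{equation}
The second condition is empty for $m=1$. It records zeros common to all the fused weights, and it is the analogue of the divisibility conditions of \cite{Tar}.

Let $Z$ be the $su(2)$ modular invariant matrix of $G$ \cite{CIZ}. It is symmetric and commutes with the matrices $(\sin st\lambda)_{s,t}$ and ${\rm diag}(e^{i\lambda s^2/2})$. Its diagonal entry $Z_{ss}$ is the multiplicity of $2\cos s\lambda$ in $G$. All entries are $0$ or $1$, except that $Z_{h/2,h/2}=2$ for $D_L$ with $L$ even.

\begin{theorem}[Critical Spectrum]\label{Tcrit}
The critical matrices $\T^{m,n}(u)$ are simultaneously diagonalizable, and their eigenvalues are fused solutions. Every fused solution in the sector $(s,\bar s)$ has a joint eigenspace of dimension exactly $Z_{s\bar s}$. If $Z_{s\bar s}\ne0$, the sector contains exactly $\bigl((A^{(m)})^N\bigr)_{s\bar s}$ distinct fused solutions.
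\end{theorem}

\begin{theorem}[Elliptic Spectrum]\label{Tell}
Let $p$ be real with $0<|p|<1$. Then the matrices $\T^{m,n}(u)$ are simultaneously diagonalizable.

(i) For $A_{h-1}$, the joint spectrum is simple and consists of all fused solutions of sign $+1$. There are exactly $\tr(A^{(m)})^N$ of these.

(ii) For $D_L$, the joint spectrum on the subspace $R=\epsilon$ is simple. It consists of all fused solutions of sign $\epsilon$ with
\begin{equation}\label{Dsign}
T^{h-2}(u)=\epsilon^L(-1)^{M/2}f(u-2\lambda).
\end{equation}
\end{theorem}

Thus $\T^{m,1}(u)$ has no repeated eigenvalue at criticality for generic $u$, except in the single sector of $D_{2k}$ where every eigenvalue is exactly double. Zhou and Pearce \cite{ZP} pointed out that intertwiners relate only part of the spectra of the $A$ and $G$ models. By Theorem~\ref{Tcrit}, the eigenvalues of $\T^{m,1}$ common to both are precisely the fused solutions for which $s=\bar s$ is an exponent of $G$.

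The proofs treat the state space as a free module over symmetric functions of the inhomogeneities. This idea comes from the work on rational chains \cite{MTV2,CLV}. Continuation along a family of solutions also appears in the outline \cite{Zhong}. At a root of unity it is Lemma~\ref{Lman} that makes the multiplicity constant.

\subsection{Multiplicities}

For $x\in\X$, let $E(x)$ be the joint eigenspace of the inhomogeneous matrices $\T(u|\xi)$ on the whole path space. It may be zero. In the elliptic case we take it inside the subspace $R=\epsilon$. Call $\xi$ {\em ordered} if entries congruent modulo $\pi$ are equal and equal entries occupy consecutive columns.

\begin{lemma}[Constant Multiplicity]\label{Lconst}
There is a locally constant function $\nu$ on $\X$ such that $\dim E(x)=\nu(x)$ whenever $\xi$ is ordered. For generic parameters the matrices $\T(u)$ are diagonalizable.
\end{lemma}

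{\sl Proof:} For real $p,\gamma$ and imaginary $\xi$, the matrices are normal by (\ref{adjoint}). The nilpotent part of $\T(u)$, taken over the field of meromorphic functions of the parameters, vanishes on this real form. So it vanishes identically, which proves the second assertion.

Let $x_0$ lie over $f^0$, with ordered $\xi^0$. Let $H$ be the group of permutations fixing $\xi^0$. It is generated by adjacent transpositions. By (\ref{YB}), the operators $X_j(\xi_j-\xi_{j+1})/[\lambda-\xi_j+\xi_{j+1}]$ generate matrices $J_g(\xi)$ for $g\in H$, holomorphic near $\xi^0$, with
\[
J_{gg'}(\xi)=J_g(g'\xi)J_{g'}(\xi),\qquad J_g(\xi^0)=I,\qquad
J_g(\xi)\T(u|\xi)=\T(u|g\xi)J_g(\xi).
\]
The sum $J=\sum_gJ_g$ is invertible near $\xi^0$ and satisfies $J(g\xi)J_g(\xi)=J(\xi)$. Hence $J\T^nJ^{-1}$ is $H$-invariant, and so it is a holomorphic function on $\B$ near $f^0$.

Let these commuting matrices act on holomorphic row vectors over $\B$. A function of their Fourier coefficients that vanishes on $\X$ acts as zero. Indeed it does so for generic $f$, where the matrices are diagonalizable with joint spectrum in $\X$. The row vectors are therefore the direct image of a coherent sheaf $\mathcal E$ on $\X$, whose fibre at $x$ is the dual of $E(x)$.

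The stalk $\mathcal E_{x_0}$ is a direct summand of a free module over the local ring of $\B$. If it is nonzero, the local coordinates of $\B$ form a regular sequence on it, of length $\dim\X$. The local ring of $\X$ is regular by Lemma~\ref{Lman}. Over a regular local ring, a finitely generated module whose depth equals the dimension of the ring is free, by the Auslander--Buchsbaum formula \cite[Theorem 19.9]{Eis}. So $\dim E(x)$ is constant near $x_0$. Its value does not depend on the ordering, since at generic points all orderings are conjugate by (\ref{swap}). \hfill$\Box$

Let $B_\pm$ be the two limits (\ref{braid}) of the critical matrix $\T(u)$. These braid transfer matrices \cite{PZ} are commuting, Hermitian and independent of $\xi$. In the Appendix we show that their joint eigenspace $(s,\bar s)$ in $\F$ has dimension
\begin{equation}\label{dim}
Z_{s\bar s}\,\bigl((A^{(m)})^N\bigr)_{s\bar s}.
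\end{equation}
For $m=1$, $\F$ is the whole path space.

\begin{lemma}[Critical Multiplicity]\label{Lcrit}
At criticality $\nu=Z_{s\bar s}$ on the sector $(s,\bar s)$.
\end{lemma}

{\sl Proof:} By Lemmas~\ref{Lsec} and \ref{Lconst}, $\nu$ is constant on the sector. We show by induction on $M\ge|s-\bar s|$ that the sector is nonempty and that $\nu=Z_{s\bar s}$. For $M=|s-\bar s|$ there is one solution over a generic $f$, and $(A^M)_{s\bar s}=1$. The claim then follows from (\ref{dim}).

Now let $\widetilde T$ be a solution in the sector for $M-2$ generic columns. Add two columns with $\xi_1$ generic and $\xi_2=\xi_1-\lambda$. The new $f$ is admissible since $h\ge4$. Substitution shows that
\[
T^n(u)=(-1)^n[u-\xi_1-\lambda]\,[u-\xi_1+n\lambda]\,\widetilde T^n(u)
\]
is a solution in the same sector. If $\widetilde T^1\not\equiv0$, then $T^1(\xi_1)\ne0$. By (\ref{cap}) this eigenvalue does not occur in $\ker c_1$. The surjection $c_1$ therefore identifies the eigenspaces of $T$ and $\widetilde T$, and $\nu$ is unchanged.

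For a solution with generic inhomogeneities, (\ref{hier}) gives
\begin{equation}\label{inv}
T^1(\xi_j)T^1(\xi_j+\lambda)=f(\xi_j+\lambda)f(\xi_j-\lambda)\ne0 .
\end{equation}
So $\widetilde T^1\equiv0$ only when $M=2$ and $s=\bar s=h/2$. In that sector $T^1$ is a constant, and (\ref{inv}) fixes its square. The sector is nonempty and invariant under $T^n\to(-1)^nT^n$, so it has exactly two points over a generic $f$. Since (\ref{dim}) equals $2Z_{ss}$, again $\nu=Z_{ss}$. \hfill$\Box$

\begin{lemma}[Elliptic Multiplicity]\label{Lell}
For the elliptic $A$ models, $\nu=1$ on all solutions of sign $+1$. For the elliptic $D_L$ models, $\nu=1$ where (\ref{Dsign}) holds and $\nu=0$ elsewhere.
\end{lemma}

{\sl Proof:} Fix $\gamma=1$ and distinct imaginary $\xi_j$ such that the critical $f$ is a regular value of the critical projection. By Lemma~\ref{Lman} and its proof, any component of the elliptic $\X$ contains solutions $x(p)$ with these $\xi_j$ that converge to a critical solution $x_0$ along a sequence $p\to0^+$. The limit has $\bar s=s$ if $\epsilon=1$, and $\bar s=h-s$ if $\epsilon=-1$.

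With $P_{01}$ fixed, the linearized equations of Lemma~\ref{Lman} have no nonzero solution at $x_0$. Choose finitely many of the equations with invertible Jacobian in the coordinates of Section~3.1. By the implicit function theorem, $x(p)$ is the only solution of sign $\epsilon$ near $x_0$ for small $p$. The transfer matrices are normal and continuous in $p$. Hence $\nu(x(p))$ is the multiplicity of $x_0$ in the subspace $R=\epsilon$. For the $A$ models this is $Z_{ss}=1$.

For $D_L$ we have $Z=Z^++Z^-$, where the nonzero entries are
\[
Z^+_{ss}=1\quad(s\ \mbox{odd}),\qquad Z^-_{s,h-s}=1\quad(s\equiv L-1\ \mbox{mod}\ 2).
\]
We claim that the required multiplicity is $Z^\epsilon_{s\bar s}$. Letting $p\to0$ in the quasiperiodicity of $\T$ gives $B_+=RB_-$. This proves the claim for $s\ne h/2$. For $s=h/2$, Lemma~\ref{Lconst} and the induction in Lemma~\ref{Lcrit} apply to each eigenspace of $R$ separately, so we may take $M=2$. The subspace $R=-1$ then has dimension two. It lies in the sector $(h/2,h/2)$, because the other nonzero entries of $Z^-$ have $|s-\bar s|\ge4$. That sector has two solutions. So the multiplicity is $1=Z^-_{ss}$ for $R=-1$, and $Z_{ss}-1=Z^+_{ss}$ for $R=1$.

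It follows that $\nu=1$ if $(-1)^{s-1}=\epsilon^L$, and $\nu=0$ otherwise. Since $h$ is even, (\ref{TQ}) and (\ref{range}) give $\mu=(-1)^{s+M/2}$. As $\mu$ is locally constant, Lemma~\ref{Lpl} turns the condition into (\ref{Dsign}). \hfill$\Box$

\subsection{Restriction to the fused space}

\begin{lemma}[Elementary Fusion of Eigenvectors]\label{Lvec}
Let $x\in\X$ have inhomogeneities that are distinct modulo $\pi$. If $\xi_{j+1}=\xi_j-\lambda$ and $T^1(\xi_j)=0$, then $e_jE(x)=0$.
\end{lemma}

{\sl Proof:} Near the point $(x,u=\xi_{j+1})$ of $\X\times\C$, write $P_{ab}=\det(v_a,v_b)$ with holomorphic $v_a$. By hypothesis $P_{01}=P_{12}=P_{02}=0$ at this point. These equations say that the $2\times3$ matrix $(v_0,v_1,v_2)$ has rank at most one. They therefore define a set of codimension at most two, that is, of dimension at least $\dim\B-1$. This set projects with finite fibres to the hypersurface $\xi_{j+1}=\xi_j-\lambda$ of $\B$, so it covers a neighbourhood in that hypersurface.

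Hence $x$ is a limit of solutions $x'$ that satisfy the same hypotheses and for which $X(\xi_j-\xi_k)$ is invertible for all $k\ne j+1$. For these, the translate of (\ref{scatter}) gives $\ker\T(\xi_j)=\ker e_j$, so $e_jE(x')=0$. By Lemma~\ref{Lconst}, $E(x')$ converges to $E(x)$. \hfill$\Box$

\medskip
{\sl Proof of Theorems \ref{Tcrit} and \ref{Tell}:} Take $\xi$ as in (\ref{string}).

{\em Diagonalizability.} Let $Y$ be the product of the operators $Y_m$ of the $N$ strings. It is positive semidefinite with image $\F$. By (\ref{swap}), $\T(u|\xi)Y=Y\T(u|\xi')$, where $\xi'$ has each string reversed. By (\ref{adjoint}), $\T(u|\xi')=\T(m\lambda-\bar u|\xi)^\dagger$. So $\T(u)Y$ is Hermitian on the line ${\rm Re}\,u=m\lambda/2$. There $\T(u)|_\F$ is the product of a Hermitian and a positive definite matrix, and it is diagonalizable. Commutativity, analyticity and (\ref{hier}) extend this to the whole family.

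{\em Necessity of (\ref{fused}).} Displace the $l$-th string by $\eta_l$, with the $\eta_l$ small and distinct. By (\ref{cap}), $\T^1(\eta_l+k\lambda)=0$ on $\F$ for $1\le k<m$. We claim that $\T^n(\eta_l+\lambda)=0$ on $\F$ for $n<m$. This is immediate for $n\le1$. For $1\le n\le m-2$, induction shows that $\T^n_0\T^1_n$ and $f_n\T^{n-1}_0$ have double zeros at $u=\eta_l+\lambda$, where $f_{n-1}$ has a simple zero. So $\T^{n+1}_0$ vanishes there. Letting all $\eta_l\to0$ gives (\ref{fused}).

Now let $x_0$ be a fused solution and let $d$ be the dimension of its eigenspace in $\F$. We show that $d=\nu(x_0)$.

{\em Upper bound.} For $m\ge2$, detach the first column of the last string. Carry it to the left through the other strings with the operators $V_m(0)$. Repeat this for each remaining string of length $m$, from right to left. By (\ref{swap}) and Lemma~\ref{Lfus}(i), each step is an injective intertwiner. The result is a row of $N$ columns at $(m-1)\lambda$ followed by $N$ fused strings of length $m-1$. Iterating, we embed $\F$ in a row with ordered inhomogeneities. Lemma~\ref{Lconst} gives $d\le\nu(x_0)$.

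{\em Lower bound.} For $x$ near $x_0$, let $g(u)$ be the monic polynomial whose roots $\eta_1,\ldots,\eta_N$ are the zeros of $f=P_{01}$ near $0$. Require that $g$ divide $P_{02},\ldots,P_{0m}$ near $u=0$. These are $(m-1)N$ holomorphic equations on $\X$, and $x_0$ satisfies them by (\ref{fused}). For $0<a<b\le m$ we have
\[
P_{0,h-1}P_{ab}=P_{0b}P_{a,h-1}-P_{0a}P_{b,h-1},
\]
and $P_{0,h-1}=-\mu f(u-\lambda)$ is nonzero near $u=0$. So on the solution set, $g$ divides $P_{ab}$ for all $0\le a<b\le m$. Taking $b=a+1$ and $b=a+2$ gives
\[
f(u)=\gamma\prod_{l=1}^N\prod_{k=0}^{m-1}[u-\eta_l-k\lambda],\qquad
T^1(\eta_l+k\lambda)=0\quad(1\le k<m).
\]
Such $f$ form a submanifold of $\B$ of codimension $(m-1)N$. The solution set has at most this codimension and finite fibres, so it covers a neighbourhood in that submanifold. Thus $x_0$ is a limit of such solutions $x$ with distinct $\eta_l$. With the columns in string order, Lemma~\ref{Lvec} gives $E(x)\subset\F$, and Lemma~\ref{Lconst} gives $\dim E(x)=\nu(x_0)$. A limit of these subspaces shows that $d\ge\nu(x_0)$.

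The multiplicities now follow from Lemmas~\ref{Lcrit} and \ref{Lell}. The numbers of solutions follow from diagonalizability, (\ref{dim}) and $\dim\F=\tr(G^{(m)})^N$. \hfill$\Box$

\section{An Example: the 3-State Potts Model}

For $D_4$ we have $h=6$, and the nonzero entries of $Z$ are
\[
Z_{11}=Z_{55}=Z_{15}=Z_{51}=1,\qquad Z_{33}=2 .
\]
Take $p=0$, $m=1$ and $N=4$. By Theorem~\ref{Tcrit} these five sectors contain $2,2,1,1$ and $6$ solutions. They account for $2+2+1+1+2\cdot6=18=\tr G^4$ states. In the sector $(1,5)$, (\ref{range}) gives $Q_1=e^{-3iu}$, and (\ref{TQ}) gives
\begin{equation}
T^1(u)=i\bigl([u]^4-[u-\lambda]^4\bigr).
\end{equation}
This function solves the hierarchy shared by $A_5$ and $D_4$. It occurs once in $D_4$ and not at all in $A_5$.

Now take $p=0$, $m=2$ and any $N$. Each of the four simple sectors contains $(2^N+2(-1)^N)/6$ fused solutions, and the sector $(3,3)$ contains $(2^{N+1}+(-1)^N)/3$. The space $\F$ splits into two parts, according as the corner spins lie on the outer nodes or on the central node. Their dimensions are $2^N+2(-1)^N$ and $2^N$. They carry the cyclic three-state model and the vertex model that arise from $2\times2$ fusion in \cite{ZP}.

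The matrix $\T^{2,1}$ exchanges the two parts. So the eigenspaces of each pair $\pm T^1\not\equiv0$ together contribute equally to both, with the same $T^2$. The one remaining solution is
\begin{equation}
T^1(u)=0,\qquad T^2(u)=-\bigl([u+\lambda][u-2\lambda]\bigr)^N .
\end{equation}
It lies in the sector $(3,3)$ and has multiplicity exactly two. Hence the spectra of $\T^{2,2}$ on the two parts agree, with multiplicities, apart from this doublet. By the dimensions, the doublet belongs to the cyclic model for even $N$ and to the vertex model for odd $N$.

The theorems identify and count the physical solutions, but they do not locate the zeros of $T^n$ or $Q$. The string conjecture of \cite{BR} is therefore neither used nor proved here. The affine and dilute models have different closure relations and are not covered.

\appendix
\section{Appendix: Dimensions of the Braid Sectors}

We prove (\ref{dim}). For $m=1$ it is the numerical counterpart of the module decomposition of \cite{IMD}.

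Put $\zeta=ie^{i\lambda/2}$, so that $-\zeta^2-\zeta^{-2}=2\cos\lambda$. As $u\to\pm i\infty$,
\[
X_j(u)/[u-\lambda/2]\to\pm i\,(\zeta^{\pm1}I+\zeta^{\mp1}e_j).
\]
The factors $\pm i$ cancel the sign in (\ref{braid}). So in the Kauffman bracket calculus, $B_+$ and $B_-$ are loops around the cylinder, one above and one below all $M$ strands. Let $\Pi$ be the product of Jones--Wenzl projectors onto $\F$. Let $x$ and $y$ be the horizontal and vertical loops on the torus. The annular closure of one projector is $U_m(y)$.

In the loop expansion of a torus partition function, each contractible loop has weight $2\cos\lambda$, and a family of $k\ge0$ parallel noncontractible loops has weight $\tr G^k$ \cite{PasT}. Let $\chi$ be this functional on the skein algebra of the torus. Then
\begin{equation}\label{trace}
\tr\bigl(\Pi B_+^aB_-^b\bigr)=\chi\bigl(x^a\,U_m(y)^N\,x^b\bigr).
\end{equation}

By the product formula of Frohman and Gelca \cite{FrG}, the skein algebra embeds in the algebra with basis $\varepsilon_{j,k}$ and product
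\[
\varepsilon_{j,k}\,\varepsilon_{j',k'}=\zeta^{jk'-kj'}\varepsilon_{j+j',k+k'}.
\]
The simple loop of primitive class $(j,k)$ maps to $\varepsilon_{j,k}+\varepsilon_{-j,-k}$. The functional $\chi$ extends by
\[
\chi(\varepsilon_{j,k})=\sum_sZ_{ss}\cos\bigl(s\lambda\gcd(j,k)\bigr).
\]
This vanishes unless $j$ and $k$ are both even, since $G$ is bipartite. The terms of (\ref{trace}) are $\zeta^{(j-j')k}\chi(\varepsilon_{j+j',k})$. In each nonzero term $4$ divides $(j-j')k$, so $\zeta$ may be replaced by $e^{i\lambda/2}$.

With this value the algebra acts on $\C[\mathbb Z/2h]$ by
\[
\hat\varepsilon_{j,k}|s\rangle=e^{i\lambda j(s+k/2)}|s+k\rangle .
\]
Conjugation by ${\rm diag}(e^{i\lambda s^2/2})$ sends $\hat\varepsilon_{j,k}$ to $\hat\varepsilon_{j+k,k}$. Conjugation by the Fourier matrix $(e^{i\lambda st})$ sends it to $\hat\varepsilon_{k,-j}$. Let $\hat Z$ act as $Z$ on the odd vectors $|s\rangle-|-s\rangle$ and as zero on the even vectors. By modular invariance it commutes with both matrices. Hence
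\[
\tr(\hat Z\hat\varepsilon_{j,k})=\tr(\hat Z\hat\varepsilon_{\gcd(j,k),0})=\chi(\varepsilon_{j,k}).
\]
On odd vectors $x$ acts as ${\rm diag}(2\cos s\lambda)$ and $y$ acts as $A$. Therefore
\[
\tr\bigl(\Pi B_+^aB_-^b\bigr)=\sum_{s,\bar s}Z_{s\bar s}\bigl((A^{(m)})^N\bigr)_{s\bar s}\,(2\cos s\lambda)^a(2\cos\bar s\lambda)^b
\]
for all $a,b\ge0$, which proves (\ref{dim}).

\end{document}
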